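# Exact Distribution-Free Tests for the Number of Components in Panel Data Finite Mixture Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper constructs a test of the hypothesis that a panel contains at most $m$ latent types. Its rejection probability equals the nominal level at every sample size, whatever the component distributions and mixing proportions. The idea is that two of any $m+1$ units share a type, so the parity of the permutation matching their early outcomes to their late outcomes is a fair coin. The resulting sign-flip test covers conditionally independent panels, finite-state Markov panels, and regressions with type-specific slopes and unknown error distributions. We characterize all exact tests and show that ours is consistent against every alternative that any of them can detect. Without rank conditions, it detects an additional type from $2m$ periods in conditionally i.i.d. panels, and from $4m+2$ periods in homogeneous Markov panels with positive probabilities. The first length is sharp and the second is sharp within two periods. A multiscale version attains the minimax separation rate when the $m$ leading components are distinguishable. A second exact test dispenses with that condition at the price of a logarithm.

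## 1 Introduction

Economists use finite mixtures to describe workers, consumers or plants that fall into a few permanent, unobserved types. Any such analysis must decide how many types the data require. For one type against several there is a classical answer: repeated measurements are independent under the null, and a permutation test is exact without distributional assumptions. This argument breaks down with two or more types, because permuting outcomes across units of different types changes the distribution of the data.

Practice therefore relies on asymptotic methods. Hao and Kasahara (2025) develop likelihood ratio tests and information criteria for panel mixtures with normal or normal-mixture errors. Their findings show how much depends on that specification. For Chilean fabricated metal plants, their test selects eight types under normal errors and four under more flexible errors. In one simulation with non-normal errors, the normal-based test at the 5% level overstates the number of types in 32% of samples.

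The nonparametric alternative is to test the rank of a table of cell probabilities (Kasahara and Shimotsu, 2014; Bonhomme, Jochmans and Robin, 2016). This requires binning. Moreover, the usual statistic of Kleibergen and Paap (2006) can over-reject, even asymptotically, when the true rank is below the hypothesized one (Chen and Fang, 2019).

We show that the problem has an exact pivot for every $m$. Take $m+1$ units, rank them by their first-period outcome, and rank them again by their second-period outcome. If there are at most $m$ types, the permutation between the two rankings is equally likely to be even or odd. For $m=1$ this is the fact behind Kendall's tau. The paper builds on it in four ways.

First, we obtain a sign-flip test whose $p$-value is exactly uniform under the null. Types may be arbitrarily rare, may coincide, and may be assigned non-randomly. Sequential testing then gives a finite-sample lower confidence bound for the number of types and a strongly consistent estimator.

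Second, we characterize all exact tests. A test is exact if and only if it is a stratified permutation test for every division of the sample into at most $m$ strata.

Third, we determine how long the panel must be. The result for conditionally i.i.d. panels restates known moment arguments (Lindsay, 1989; Vandermeulen and Scott, 2019). The result for Markov panels appears to be new. Earlier work identifies dynamic mixtures from fewer periods but needs rank conditions (Kasahara and Shimotsu, 2009; Hu and Shum, 2012; Gupta, Kumar and Vassilvitskii, 2016; Higgins and Jochmans, 2023).

Fourth, we derive the minimax separation rate and attain it with an exact test. This extends to every $m$ the optimality that Berrett, Kontoyiannis and Samworth (2021) and Kim, Balakrishnan and Wasserman (2022) prove for permutation tests of independence.

Three papers are closest to ours. Kwon and Mbakop (2021) threshold the singular values of an estimated operator, and obtain conservative finite-sample guarantees from concentration inequalities. Sturma, Drton and Leung (2024) test polynomial constraints in irregular models with incomplete U-statistics and an asymptotic bootstrap. McCormack (2025) shows that polynomial hypotheses on categorical data admit nontrivial unbiased tests, and studies the smallest sample size that permits one. Unbiased estimation of determinants is well known (see Lindsay, 1989). To our knowledge, the exact symmetry of determinants under a mixture null has not been used before.

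Section 2 presents the models, and Section 3 the symmetry and the characterization. Section 4 defines the test. Section 5 treats panel length and sequential testing. Sections 6 and 7 study power, and Section 8 concludes. Proofs are in the Appendix.

Throughout, $k:=m+1$, and $q\in(0,1)$ is the significance level. We write $\|\cdot\|$ for the Euclidean, Frobenius or Hilbert norm, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. Positive constants $c$ and $C$ may change from line to line.

## 2 Nonparametric finite mixture panel models

We observe $n$ units over $T$ periods and divide the record of unit $i$ into two Euclidean vectors, $U_i$ and $V_i$. The leading null hypothesis is that the pairs $(U_i,V_i)$ are i.i.d. with law

$$
P=\sum_{j=1}^m\alpha_j\,F_j\otimes G_j, \tag{1}
$$

where $\alpha_j\ge0$, $\sum_j\alpha_j=1$, and $F_j,G_j$ are arbitrary distributions. A test is a measurable function $\varphi$ with values in $[0,1]$, giving the probability of rejection. We call it *exact* if $\mathbb E\varphi=q$ under every law of the form (1).

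Let $\operatorname{rank}(P)$ be the supremum of the ranks of the finite matrices $[P(A_i\times C_j)]_{i,j}$, taken over measurable sets $A_i$ and $C_j$. Under (1) the rank is at most $m$. It equals $m$ if the weights are positive and both families $\{F_j\}$ and $\{G_j\}$ are linearly independent.

Our test groups the units into disjoint blocks $I_1,\dots,I_B$ of size $k$. By default we use $B=\lfloor n/k\rfloor$ blocks of consecutive units. Validity requires less than (1).

**Assumption 1.** Each unit has a type $D_i\in\{1,\dots,m\}$, and the blocks are determined by observed side information $X$. Conditionally on $X$ and all the types:

(a) the variables $U_i,V_i$ of the units in the blocks are mutually independent;

(b) $V_i$ and $V_{i'}$ have the same law whenever $i$ and $i'$ share a block and a type.

**Example 1 (Conditionally independent outcomes).** Let $t_0=\lfloor T/2\rfloor$, $U_i=(Y_{i1},\dots,Y_{it_0})$ and $V_i=(Y_{i,t_0+1},\dots,Y_{iT})$. Assumption 1 holds if outcomes are independent over units and periods given the types, with laws that depend only on type and period. Types need not be randomly drawn, so grouped fixed effects (Bonhomme and Manresa, 2015) with fixed $T$ are included.

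**Example 2 (Markov outcomes).** Given the types, let the units follow independent Markov chains on a finite set, with laws determined by type. Define $U_i$ and $V_i$ as in Example 1, and let $X=(Y_{1t_0},\dots,Y_{nt_0})$. Form blocks of consecutive units among those with the same value of $Y_{it_0}$. Assumption 1 follows from the Markov property.

**Example 3 (Regression with type-specific slopes).** Let

$$
Y_{it}=x_{it}^\top\beta_{D_i}+\epsilon_{it},\qquad x_{it}\in\mathbb R^{d_x},
$$

with intercepts absorbed in the errors. Let $X$ collect all covariates. Given $X$ and the types, suppose that the variables $\epsilon_{i1}$ and $(\epsilon_{i2},\dots,\epsilon_{iT})$, $i\le n$, are mutually independent, with laws that depend only on type.

Stack periods $2,\dots,T$ in a vector $Y_i^+$ and a $(T-1)\times d_x$ matrix $x_i^+$. For block $b$, let $c_b$ be the orthogonal projection of $(1,\dots,1)^\top$ on the subspace

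$$
\{c\in\mathbb R^{T-1}: c^\top x_i^+\text{ is the same for all }i\in I_b\}.
$$

This subspace is defined by $md_x$ linear constraints. Set $U_i=(x_{i1},\dots,x_{iT},Y_{i1})$ and $V_i=c_b^\top Y_i^+$. Units of the same type in a block have the same value of $c_b^\top x_i^+\beta_{D_i}$, so Assumption 1 holds, and no slope has to be estimated. The device resembles the one Lei and Bickel (2021) use in linear models. Discrete regressors, such as industry dummies, can instead be handled by blocking on them.

## 3 An exact symmetry and the class of exact tests

Call a measurable function $h(u_1,\dots,u_k;v_1,\dots,v_k)$ *alternating* if exchanging two of the $v$'s changes its sign. It may take values in any separable Hilbert space. Let $Z_b$ be the value of $h$ on block $b$.

**Proposition 1.** Suppose that Assumption 1 holds and $h$ is alternating. Conditionally on $X$ and the types, $(\eta_1Z_1,\dots,\eta_BZ_B)$ has the same distribution as $(Z_1,\dots,Z_B)$ for every $\eta\in\{-1,1\}^B$.

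For scalar $U_i$ and $V_i$, the parity described in the Introduction is

$$
Z_b=\prod_{i<i'\in I_b}\operatorname{sgn}(U_i-U_{i'})\operatorname{sgn}(V_i-V_{i'}).
$$

In the absence of ties, the number of blocks with $Z_b=1$ is therefore $\operatorname{Binomial}(B,1/2)$ under the null.

The next result describes all exact tests. Averaging a test over the orderings of the units does not change its power under i.i.d. sampling, so it suffices to consider tests that ignore the ordering.

**Proposition 2.** Let $\varphi$ be a test that is symmetric in the $n$ units.

(a) $\varphi$ is exact if and only if the following holds for every data set and every partition of the units into at most $m$ groups: the average of $\varphi$ over all within-group permutations of the $V$'s equals $q$.

(b) If $\varphi$ is exact, then $\mathbb E_P\varphi=q$ for every $P$ with $\operatorname{rank}(P)\le m$.

(c) If $n\le m$, the only exact test is the constant $q$. If $n=m+1$, then $\varphi$ is exact if and only if $\varphi-q$ is alternating.

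For $m=1$, part (a) is the classical description of similar tests as permutation tests (Lehmann and Stein, 1949). Part (c) shows that blocks of size $m+1$ and alternating functions are forced on us.

## 4 Sign-flip test for $H_0:M\le m$ against $H_1:M>m$

Here $M$ denotes the true number of types. Let $\mathsf K$ be a Gaussian kernel with any fixed bandwidth, normalized so that $\mathsf K(u,u)=1$. For two blocks define

$$
K_{bb'}=\det\big[\mathsf K(U_i,U_{i'})\big]_{i\in I_b,\,i'\in I_{b'}}\ \det\big[\mathsf K(V_i,V_{i'})\big]_{i\in I_b,\,i'\in I_{b'}},
\qquad
S(\eta)=\sum_{b,b'}\eta_b\eta_{b'}K_{bb'}.
$$

The observed statistic is $S(\mathbf 1)$. For $m=1$ it is a block version of the kernel independence statistic of Gretton et al. (2005). Following Hoeffding (1952), with $\xi$ an independent uniform variable that breaks ties, set

$$
\hat p_m=2^{-B}\Big(\#\{\eta:S(\eta)>S(\mathbf 1)\}+\xi\,\#\{\eta:S(\eta)=S(\mathbf 1)\}\Big). \tag{2}
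$$

We reject when $\hat p_m\le q$. Taking $\xi=1$ gives a non-randomized test of level at most $q$. We say that the test *detects* a data generating process if, for some $c>0$, almost surely $\hat p_m\le e^{-cn}$ for all large $n$.

**Proposition 3.** (a) Under Assumption 1, $\hat p_m$ is uniform on $[0,1]$ for every $n$.

(b) If the pairs $(U_i,V_i)$ are i.i.d. with $\operatorname{rank}(P)>m$, the test detects $P$.

By Proposition 2(b), every other $P$ is invisible to all exact tests.

The construction also gives a valid test for the autoregression $Y_{it}=\rho_{D_i}Y_{i,t-1}+x_{it}^\top\beta_{D_i}+\epsilon_{it}$. Suppose that, given the types, units are independent and $(\epsilon_{i2},\dots,\epsilon_{iT})$ has a type-specific law and is independent of $Y_{i1}$ and the covariates. For $t>m$, apply the lag polynomial $\prod_{j=1}^m(1-\rho_jL)$ to $Y_{it}$. The result is a type-specific linear function of $x_{it},\dots,x_{i,t-m+1}$ and $\epsilon_{it},\dots,\epsilon_{i,t-m+1}$. The argument of Example 3 then applies to the filtered outcomes at the true $(\rho_1,\dots,\rho_m)$. Maximizing (2) over these coefficients, as in Dufour (2006), gives a test of level at most $q$. We do not analyze its power.

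## 5 Panel length and sequential hypothesis testing

We now ask when the test detects the presence of more than $m$ types. Units are i.i.d. in this section. In parts (a) and (b) below, the number of types may be infinite.

**Proposition 4.** (a) In Example 1, let the scalar outcomes be i.i.d. over time given the type. If $T\ge2m$ and the random outcome distribution is not concentrated on $m$ distributions, the test detects the process. If $T\le2m-1$, some model with $m+1$ types has the same law as a model with $m$ types.

(b) In Example 2, let the chains be time-homogeneous, with positive initial and transition probabilities. If $T\ge4m+2$ and the random transition matrix is not concentrated on $m$ matrices, the test detects the process. If $T\le4m-1$, some three-state model with $m+1$ types has the same law as a model with $m$ types.

(c) In Example 3, let $T\ge md_x+2$ and let $(x_{i1},\dots,x_{iT})$ have a Lebesgue density. Suppose that there are $M$ types, $m<M<\infty$, each with positive probability given the covariates. The test detects the process in either of two cases:

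- (i) the slopes are pairwise distinct, and the errors are arbitrary;
- (ii) the errors are i.i.d. normal given the type, and any two types differ in slope, mean or variance.

Define $\widehat M$ as the smallest $m<n$ with $\hat p_m>q_n$, and set $\widehat M=n$ if there is none.

**Corollary 1.** Suppose that there are $M<\infty$ types in one of Examples 1–3.

(a) For every $n$, $\Pr(\widehat M>M)\le q_n$.

(b) Let $\sum_nq_n<\infty$ and $\log(1/q_n)=o(n)$. Then almost surely $\widehat M=M$ for all large $n$ in the three settings of Proposition 4, provided that $T\ge2M-2$, $T\ge4M-2$, and $T\ge(M-1)d_x+2$, respectively.

Hao and Kasahara (2025) leave open how to choose $q_n$, and how to select the error distribution jointly with $M$. Here $q_n$ is a finite-sample bound on the probability of overestimation, and no error distribution has to be selected.

## 6 Minimax separation rates

Let $(U_i,V_i)$ be i.i.d. on $[0,1]^{d_1}\times[0,1]^{d_2}$, and put $d=d_1+d_2$. Let $\{f_l\}$ and $\{g_l\}$ be the orthonormal tensor cosine bases of the two cubes. Order them so that, for each $J$, the first $J^{d_1}$ and $J^{d_2}$ elements are those with all frequencies below $J$.

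For a density $p$, let $p_J$ be its projection on the products of these elements. Let $\sigma_j(p)$ be the singular values of the integral operator with kernel $p$. Define

$$
\begin{aligned}
\mathcal S&=\{p:\ p\le L,\ \|p-p_J\|_2\le LJ^{-s}\text{ for all }J\ge1\},\\
\mathcal P(\delta)&=\Big\{p\in\mathcal S:\ \sigma_m(p)\ge\kappa,\ \textstyle\sum_{j>m}\sigma_j(p)^2\ge\delta^2\Big\}.
\end{aligned}
$$

Thus $\mathcal P(\delta)$ contains the $s$-smooth densities that clearly need $m$ components and lie at $L^2$ distance at least $\delta$ from every function of rank at most $m$. Smoothness is imposed only on the alternative.

For an $m$-subset $A$ of the positive integers, put $w_A=\prod_{l\in A}2^{-l}$. Write $(A,l)$ for the increasing list of $A$ followed by $l$. Let $Z_b^J\in\ell^2$ have coordinates

$$
w_Aw_{A'}\,\det\big[f_a(U_i)\big]_{a\in(A,l),\,i\in I_b}\ \det\big[g_a(V_i)\big]_{a\in(A',l'),\,i\in I_b},
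$$

indexed by all $A,A'$ and by $l\le J^{d_1}$, $l'\le J^{d_2}$. For a finite set $\mathcal J$ of resolutions, use (2) with the statistic

$$
S(\eta)=\max_{J\in\mathcal J}\frac{Q_J(\eta)}{N_J}, \tag{3}
$$

where $0/0:=0$ and

$$
Q_J(\eta)=\sum_{b\ne b'}\eta_b\eta_{b'}\langle Z_b^J,Z_{b'}^J\rangle,\qquad N_J^2=\sum_{b\ne b'}\langle Z_b^J,Z_{b'}^J\rangle^2 .
$$

**Proposition 5.** Fix $s,\kappa>0$, $L\ge2$ and $\gamma\in(0,1-q)$, and let $\delta_n=n^{-2s/(4s+d)}$.

(a) The test based on (3) is exact. With $\mathcal J=\{\lceil n^{2/(4s+d)}\rceil\}$, there is a $C$ such that its power is at least $1-\gamma$ on $\mathcal P(C\delta_n)$ for all large $n$. With $\mathcal J=\{2^j:1\le2^j\le2n\}$, which does not depend on $(s,L,\kappa)$, the same holds with $\delta_n$ replaced by $(\log\log n/n)^{2s/(4s+d)}$.

(b) Let $\kappa$ be sufficiently small. There is a $c>0$ such that, for all large $n$, every test of level at most $q$ under (1) has power below $1-\gamma$ against some $(m+1)$-component mixture in $\mathcal P(c\delta_n)$.

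This is the rate for testing a single, fully specified density. Neither the $2m$ unknown component distributions nor the demand for exact size slows it down.

## 7 Exact tests near singular null distributions

The signal in a block determinant shrinks with $\sigma_m$, which is why $\kappa$ appears in Proposition 5. Small values of $\sigma_m$ are also where asymptotic rank tests lose control of size. The next result shows that exactness itself does not require $\sigma_m$ to be bounded below.

**Proposition 6.** Let $f$ and $g$ be measurable vector-valued functions with $\|f(u)\|\,\|g(v)\|\le\bar b$ for all $u,v$, where $\bar b>0$. For each $n$ there is an exact test $\varphi$ such that, for every $P$,

$$
\mathbb E_P(1-\varphi)\le\frac{C}{\tau^2}\left(\frac{\mathbb E_P\|f(U)\|^2\|g(V)\|^2}{n}+\frac{\bar b^2}{n^2}\right).
$$

Here $\tau$ is the Frobenius distance from $\mathbb E_P[f(U)g(V)^\top]$ to the matrices of rank at most $m$. The constant $C$ depends only on $m$ and $q$.

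For a contingency table of any size, let $f$ and $g$ be the vectors of row and column indicators. We obtain an exact rank test with type II error at most $C/(n\tau^2)$, uniformly over all tables. The construction is a leave-out analogue of Stein's (1981) identity. The test is randomized and its constant is not optimized, so we regard it as a benchmark rather than a practical procedure.

**Corollary 2.** In the setting of Section 6, let $d_1=d_2$. There are exact tests and a constant $C$ such that the power tends to one uniformly over

$$
\{p\in\mathcal S:\ \sigma_{m+1}(p)\ge C(\log n/n)^{2s/(4s+d)}\}.
$$

The alternatives in Proposition 5(b) have $\sigma_{m+1}\ge c\delta_n$, so this rate is optimal up to the logarithm.

## 8 Conclusion

The hypothesis of at most $m$ latent types can be tested in much the same way as independence. It has a distribution-free pivot, an exact randomization test, and rate-optimal power. No specification of the error distribution is needed.

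Several questions remain. Our optimality results concern rates. Using each unit in a single block costs a constant factor that may be large for large $m$, and we have not studied finite-sample power by simulation. The Markov threshold is undetermined at $T=4m$ and $T=4m+1$. For autoregressions with a continuous state we prove validity only. Some structure is needed there, because conditional independence given a continuous variable cannot be tested nonparametrically (Shah and Peters, 2020).

## A Appendix

### A.1 Proof of Propositions

**Proof of Proposition 1.** Condition on $X$ and the types. Each block has $m+1$ units, so two of them share a type. By Assumption 1, exchanging their $V$'s leaves the conditional law of the block unchanged, and it replaces $Z_b$ by $-Z_b$. Hence each $Z_b$ is conditionally symmetric. The blocks are conditionally independent, and the claim follows. ∎

**Proof of Proposition 2.** Put $\psi=\varphi-q$.

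*Necessity in (a).* Fix a data set $(u_i,v_i)_{i\le n}$ and a partition into groups $\mathcal G_1,\mathcal G_2,\dots$, at most $m$ in number. For $s_i,t_i>0$, let

$$
\nu=\sum_j\Big(\sum_{i\in\mathcal G_j}s_i\delta_{u_i}\Big)\otimes\Big(\sum_{i\in\mathcal G_j}t_i\delta_{v_i}\Big),
$$

where $\delta_u$ is a point mass. This is a positive multiple of a law of the form (1), so $\int\psi\,d\nu^{\otimes n}=0$. The integral is a polynomial in $(s,t)$, and therefore all its coefficients vanish. By the symmetry of $\psi$, the coefficient of $\prod_is_it_i$ is $n!\sum_\pi\psi\big((u_i,v_{\pi(i)})_{i\le n}\big)$, where $\pi$ runs over the within-group permutations.

*Sufficiency in (a), and (b).* Suppose that $\operatorname{rank}(P)=r\le m$. Choose sets for which $\Gamma=[P(A_i\times C_j)]_{i,j\le r}$ is invertible. Every matrix obtained by bordering $\Gamma$ with one more row and column is singular, so

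$$
P(A\times C)=\sum_{i,j}P(A\times C_j)\,(\Gamma^{-1})_{ji}\,P(A_i\times C)
$$

for all $A$ and $C$. Hence

$$
P=\sum_{j=1}^rF_j\otimes G_j\quad\text{for finite signed measures }F_j,G_j. \tag{4}
$$

Expand $P^{\otimes n}$ as a sum over labelings $D\in\{1,\dots,r\}^n$. Each term is invariant under permutations of the $v$'s among units with the same label. In that term we may replace $\psi$ by its average over these permutations, which is zero. Thus $\mathbb E_P\psi=0$.

*(c).* If $n\le m$, apply (a) to the partition into singletons. If $n=m+1$, the partitions into one pair and $m-1$ singletons show that an exact $\psi$ is alternating. Conversely, every admissible partition has a group with two members, so an alternating $\psi$ averages to zero. ∎

**Proof of Proposition 3.** Let $\Phi(u_1,\dots,u_k;v_1,\dots,v_k)$ be the feature map of the product of the $2k$ Gaussian kernels. Define

$$
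Z=\frac1{k!}\sum_{\pi,\pi'}\operatorname{sgn}(\pi)\operatorname{sgn}(\pi')\,\Phi(U_{\pi(1)},\dots,U_{\pi(k)};V_{\pi'(1)},\dots,V_{\pi'(k)}).
$$

This function is alternating, and $\langle Z_b,Z_{b'}\rangle=K_{bb'}$. Hence $S(\eta)=\|\sum_b\eta_bZ_b\|^2$. By Hadamard's inequality, $\|Z_b\|\le1$.

(a) By Proposition 1, we may multiply the $Z_b$ by independent uniform signs without changing the law of $\hat p_m$. Given the data, this preserves the list of $2^B$ values of $S$ and makes the observed value a uniform draw from that list. The randomized tail probability of such a draw is uniform. This argument applies to any statistic of $(\eta_bZ_b)_{b\le B}$.

(b) Under random signs, $\|\sum_b\eta_bZ_b\|$ has mean at most $\sqrt B$. By the bounded differences inequality, it is at least $\sqrt B+t$ with probability at most $e^{-t^2/(2B)}$. Consequently, the test detects the process whenever $B/n\to1/k$ and $B^{-1}\sum_bZ_b$ converges almost surely to a fixed nonzero limit.

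For a law $\Lambda$ of a block, let $\Lambda^\pi$ be the law after the $V$'s are permuted by $\pi$. Put $\mathcal A\Lambda=\sum_\pi\operatorname{sgn}(\pi)\Lambda^\pi$. If the units in the block are exchangeable, then $\mathbb EZ=\int\Phi\,d(\mathcal A\Lambda)$. The Fourier transform of a Gaussian kernel is positive, so the integral of $\Phi$ against a nonzero finite signed measure is nonzero. By the strong law in Hilbert space,

$$
\text{i.i.d. blocks of exchangeable units are detected whenever }\mathcal A\Lambda\ne0. \tag{5}
$$

Finally, $\mathcal A(P^{\otimes k})$ gives the set $\prod_i(A_i\times C_i)$ the value $\det[P(A_i\times C_j)]$. So $\mathcal A(P^{\otimes k})\ne0$ when $\operatorname{rank}(P)>m$. ∎

**Proof of Proposition 4.** We use the Gauss quadrature theorem: for any $(m+1)$-point law on an interval, there is an $m$-point law on that interval with the same first $2m-1$ moments.

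(a) Let $F$ be the random outcome distribution. Choose $m+1$ support points of its law in the weak topology. A real vector space is not a finite union of proper subspaces, so some bounded continuous $f$ has distinct integrals under these $m+1$ distributions. Then $\theta=\int f\,dF$ has at least $m+1$ support points. The matrix

$$
\mathbb E\Big[\prod_{t\le a}f(Y_t)\prod_{t\le a'}f(Y_{t_0+t})\Big]=\mathbb E\,\theta^{a+a'},\qquad0\le a,a'\le m,
$$

is therefore positive definite. This is incompatible with (4), so $\operatorname{rank}(P)>m$ and Proposition 3(b) applies.

For the converse, take Bernoulli($\theta$) outcomes. Their joint law depends only on the first $T$ moments of $\theta$, and Gauss quadrature applies.

(b) Let $\nu$ and $\Pi$ be the random initial law and transition matrix. For a path $\omega$, let $\Pi(\omega)$ be the product of its transition probabilities. Fix a state $a$ and $m+1$ support points of the law of $\Pi$ among the positive matrices.

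Since $t_0-1\ge2m$, Lemma 1 gives a state $c$ and paths $\omega_0,\dots,\omega_m$ from $a$ to $c$, each with $t_0-1$ steps, whose weights are linearly independent on these points. By continuity, the variables $\Pi(\omega_l)$ are linearly independent almost surely as well: no nontrivial combination of them vanishes with probability one. Now

$$
\Pr\big((Y_1,\dots,Y_{t_0})=\omega_l,\ (Y_{t_0+1},\dots,Y_{2t_0})=\omega_{l'}\big)=\mathbb E\big[\nu(a)\Pi(c,a)\,\Pi(\omega_l)\Pi(\omega_{l'})\big].
$$

This is a positive definite Gram matrix. Hence the law $P_c$ of $(U,V)$ given $Y_{t_0}=c$ has rank greater than $m$.

The units with a given state form an i.i.d. sequence. So $B^{-1}\sum_bZ_b$ converges almost surely to the integral of $\Phi$ against $\sum_{c'}\Pr(Y_{t_0}=c')\,\mathcal A(P_{c'}^{\otimes k})$. The summands are mutually singular because $U$ contains $Y_{t_0}$, and one of them is nonzero. Detection follows as in Proposition 3(b).

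For the converse, take three states and a uniform initial law. Let the first row of the transition matrix be $(\tfrac13,\theta,\tfrac23-\theta)$ with $\theta\in(0,\tfrac23)$, and let the other rows be uniform. Two consecutive transitions cannot both leave state 1 for another state. Every path probability is thus a polynomial in $\theta$ of degree at most $\lfloor T/2\rfloor\le2m-1$, and Gauss quadrature applies.

(c) The blocks are i.i.d., and their units are exchangeable because $c_b$ is a symmetric function of the covariates. Consider the first block and write $c=c_1$.

The vector $c$ depends only on the differences $x_i^+-x_1^+$. These have a density and supply $md_x<T-1$ columns, whose span almost surely excludes $\mathbf 1$. Hence $c^\top\mathbf 1=\|c\|^2>0$. Given the differences, $z=(x_1^+)^\top c$ has a density on $\mathbb R^{d_x}$.

Given the covariates and type $j$, let $F_{ij}$ be the law of $Y_{i1}$ and $G_j$ the law of $V_i$. Then $G_j$ is the law of $z^\top\beta_j+c^\top(\epsilon_2,\dots,\epsilon_T)^\top$. We claim that almost surely $G_1,\dots,G_M$ are linearly independent, and so are $F_{i1},\dots,F_{iM}$ for each $i$. In case (i) this is Lemma 2. In case (ii) each family consists almost surely of distinct normal laws, which are linearly independent (Yakowitz and Spragins, 1968).

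Given the covariates, $\mathcal A\Lambda$ equals

$$
\sum_{j_1,\dots,j_k}\ \prod_i\Pr(D_i=j_i\mid X)\ \Big(\bigotimes_iF_{ij_i}\Big)\otimes\Big(\sum_\pi\operatorname{sgn}(\pi)\bigotimes_iG_{j_{\pi(i)}}\Big).
$$

The measures $\bigotimes_iF_{ij_i}$ are linearly independent. The last factor is nonzero when $j_1,\dots,j_k$ are distinct, which is possible because $M\ge k$. So the conditional measure is almost surely nonzero. The covariates are part of the $U$'s, hence $\mathcal A\Lambda\ne0$, and (5) applies. ∎

**Proof of Corollary 1.** The event $\widehat M>M$ implies $\hat p_M\le q_n$, so (a) follows from Proposition 3(a). For (b), the Borel–Cantelli lemma rules out overestimation for large $n$. For each $m<M$, Proposition 4 gives $\hat p_m\le e^{-cn}\le q_n$ for large $n$, which rules out underestimation. ∎

**Proof of Proposition 5(a).** The vector $(Z_b^J)_{J\in\mathcal J}$ is alternating, so the test is exact by the proof of Proposition 3(a).

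*Critical value.* Bonami's inequality states that a polynomial $Q$ of degree two in independent uniform signs satisfies $(\mathbb E|Q|^t)^{1/t}\le(t-1)(\mathbb EQ^2)^{1/2}$ for $t\ge2$ (O'Donnell, 2014, Theorem 9.21). Given the data, $\mathbb EQ_J(\eta)^2=2N_J^2$. By Markov's inequality, $Q_J(\eta)/N_J\ge4t$ has conditional probability at most $(\sqrt2/4)^t\le e^{-t}$. Put $t=2+\log(|\mathcal J|/q)$. By a union bound, the test rejects whenever $Q_J(\mathbf 1)>4tN_J$ for some $J\in\mathcal J$.

*Variance.* Fix $p\in\mathcal P(\delta)$ and $J$. Write $Z=Z_1^J$ and $\mu=\mathbb EZ$. The bases are uniformly bounded and $\sum_Aw_A^2\le1$, so $\|Z\|^2\le CJ^d$.

For a fixed $y\in\ell^2$, put $y_{AA'}(u,v)=\sum_{l,l'}y_{AA'll'}f_l(u)g_{l'}(v)$. Expanding both determinants along their last rows gives

$$
|\langle Z,y\rangle|\le C\sum_{A,A'}w_Aw_{A'}\sum_{i,i'\in I_1}|y_{AA'}(U_i,V_{i'})|.
$$

Each pair $(U_i,V_{i'})$ has a density bounded by $L^2$. The inequalities of Minkowski and Cauchy–Schwarz then give $\mathbb E\langle Z,y\rangle^2\le C\|y\|^2$. In particular, $\mathbb E\langle Z_1^J,Z_2^J\rangle^2\le CJ^d$. The variance formula for U-statistics yields

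$$
\mathbb EQ_J(\mathbf 1)=B(B-1)\|\mu\|^2,\qquad
\operatorname{Var}Q_J(\mathbf 1)\le C(B^3\|\mu\|^2+B^2J^d),\qquad
\mathbb EN_J^2\le CB^2J^d .
$$

By Chebyshev's and Markov's inequalities, the power is at least $1-\gamma$ provided that

$$
n\|\mu\|^2\ge CtJ^{d/2}. \tag{6}
$$

*Signal.* Let $\Theta_{ll'}=\mathbb Ef_l(U)g_{l'}(V)$. Expanding the determinants and using independence across units shows that the coordinates of $\mu$ are $k!\,w_Aw_{A'}\det\Theta_{(A,l),(A',l')}$.

Fix $J_0$ with $LJ_0^{-s}\le\kappa/2$, so that $\sigma_m(p_{J_0})\ge\kappa/2$. The squared $m\times m$ minors of the coefficient matrix of $p_{J_0}$ sum to at least $(\kappa/2)^{2m}$, and there are finitely many of them. Hence some $A,A'$ satisfy $w_Aw_{A'}|\det\Theta_{AA'}|\ge c$, with $c$ independent of $p$. By Schur's formula,

$$
\det\Theta_{(A,l),(A',l')}=\det\Theta_{AA'}\,\big(\Theta_{ll'}-\Theta_{lA'}\Theta_{AA'}^{-1}\Theta_{Al'}\big).
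$$

As a matrix in $(l,l')$, the subtracted term has rank at most $m$. So $\|\mu\|$ is at least $c$ times the distance from $p_J$ to the functions of rank at most $m$. That distance is at least $\delta-LJ^{-s}$.

Both choices of $\mathcal J$ contain a $J$ of order $(n/t)^{2/(4s+d)}$. For this $J$, condition (6) holds when $\delta\ge C(t/n)^{2s/(4s+d)}$. Finally, $t$ is constant for the first choice and is $O(\log\log n)$ for the second. ∎

**Proof of Proposition 5(b).** We use Ingster's second moment method (Ingster and Suslina, 2003) with a rank-one perturbation.

*Construction.* Choose smooth, orthonormal, mean-zero functions $\chi_1,\dots,\chi_{m-1}$ with compact support in $(0,\frac12)^{d_1}$. Put $R=\lceil n^{2/(4s+d)}\rceil$ and divide $[\frac12,1]^{d_1}$ into $R^{d_1}$ equal cubes. In the interior of each, place a rescaled copy of one smooth mean-zero bump, with unit $L^2$ norm. For $\omega\in\{-1,1\}^{R^{d_1}}$, let $\chi_\omega$ be $R^{-d_1/2}$ times the signed sum of these bumps. Then $\|\chi_\omega\|_2=1$, $\|\chi_\omega\|_\infty\le C$, and its derivatives of order $r$ have $L^2$ norm $O(R^r)$.

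Define $\chi_j'$ and $\chi'_{\omega'}$ in the same way on $[0,1]^{d_2}$. With $\delta=c_0R^{-s}$, set

$$
p_0=1+\kappa\sum_{j<m}\chi_j\otimes\chi_j',\qquad p_{\omega\omega'}=p_0+\delta\,\chi_\omega\otimes\chi'_{\omega'}.
$$

*These densities are mixtures.* Let $\zeta_1,\dots,\zeta_k\in\mathbb R^m$ be the vertices of a regular simplex with $\sum_j\zeta_j=0$ and $k^{-1}\sum_j\zeta_j\zeta_j^\top=I$. Put $a=(\sqrt\kappa\chi_1,\dots,\sqrt\kappa\chi_{m-1},\sqrt\delta\chi_\omega)^\top$, and define $a'$ likewise. Then

$$
p_{\omega\omega'}(u,v)=\frac1k\sum_{j=1}^k\big(1+\zeta_j^\top a(u)\big)\big(1+\zeta_j^\top a'(v)\big).
$$

For small $\kappa$ and $c_0$, all the factors are positive densities. So $p_{\omega\omega'}$ is an $(m+1)$-component mixture. The same construction in $\mathbb R^{m-1}$ shows that $p_0$ has the form (1).

*They lie in $\mathcal P(\delta)$.* The nonzero singular values of $p_{\omega\omega'}$ are $1$, then $\kappa$ repeated $m-1$ times, then $\delta$, where $\delta\le\kappa\le1$ for large $n$. For smooth $h$ with compact support in the open cube and even $r>s$, integration by parts gives $\|h-h_J\|_2\le CJ^{-r}\max_i\|\partial_i^rh\|_2$. Therefore

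$$
\|p_{\omega\omega'}-(p_{\omega\omega'})_J\|_2\le C\kappa J^{-s}+\delta\min\{1,C(R/J)^r\}\le C(\kappa+c_0)J^{-s}.
$$

Also $p_{\omega\omega'}\le2$. Hence $p_{\omega\omega'}\in\mathcal P(\delta)$ for small $\kappa$ and $c_0$, and $\delta\ge2^{-s}c_0\delta_n$.

*Second moment.* Let $\bar\ell$ be the likelihood ratio of the sample with respect to $p_0$, averaged over uniform $(\omega,\omega')$. We have $p_0=1$ on the support of the perturbation. With $W$ and $W'$ independent sums of $R^{d_1}$ and $R^{d_2}$ uniform signs,

$$
\mathbb E_{p_0}\bar\ell^{\,2}=\mathbb E(1+\delta^2R^{-d}WW')^n\le\mathbb E\exp(n\delta^2R^{-d}WW')\le(1-n^2\delta^4R^{-d})^{-1/2}.
$$

The last step bounds the moments of $W$ and $W'$ by Gaussian moments. Since $n\delta^2R^{-d/2}\le c_0^2$, the right side is close to one for small $c_0$. The average power is at most $q+\frac12(\mathbb E_{p_0}\bar\ell^{\,2}-1)^{1/2}$, which is then below $1-\gamma$. ∎

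**Proof of Proposition 6.** In this proof, $c$ and $C$ depend only on $m$ until the constant $R\ge1$ is chosen. We use the notation $\Delta_j,e_j,\tau_j$ of Lemma 3, and write $\Delta=\Delta_k$.

*Construction.* Put $y_i=f(U_i)g(V_i)^\top/n$. For $t\in[0,1]^n$ define

$$
x(t)=\sum_it_iy_i,\qquad\lambda(t)=R\Big(\frac{\bar b^2}{n^2}+\sum_it_i\|y_i\|^2\Big),\qquad W(t)=\sum_{j=0}^k\lambda(t)^{k-j}e_j(x(t)).
$$

Let $\Upsilon(t)=\Delta(x(t))/W(t)$. For a set $S$ of $k$ units, put $z_S=\Delta(\sum_{i\in S}y_i)$. Each coordinate of $z_S$ is $n^{-k}$ times a minor of $[f(U_i)]_{i\in S}$ times a minor of $[g(V_i)]_{i\in S}$. So $z_S$ is alternating. By the Cauchy–Binet formula,

$$
\Delta(x(t))=\sum_{|S|=k}z_S\prod_{i\in S}t_i. \tag{7}
$$

Define

$$
\psi=\sum_{|S|=k}z_S^\top\,\Upsilon(\mathbf 1-\mathbf 1_S).
$$

Under (1), $\mathbb Ez_S=0$ by Proposition 1. The bounded vector $\Upsilon(\mathbf 1-\mathbf 1_S)$ depends only on the units outside $S$. Hence $\mathbb E\psi=0$. It remains to bound $\psi$.

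*Expansion.* Let $\nabla_i$ subtract the value at $t_i=1$ from the value at $t_i=0$. Let $\nabla_S$ and $\partial_S$ be the products of $\nabla_i$ and of $\partial/\partial t_i$ over $i\in S$. Then $\Upsilon(\mathbf 1-\mathbf 1_S)=\sum_{S'\subset S}\nabla_{S'}\Upsilon$, with the remaining coordinates set to one. By (7), $\sum_{S\supset S'}z_S=\partial_{S'}\Delta$ at $t=\mathbf 1$. Thus, at $t=\mathbf 1$,

$$
\psi=\frac{e_k}{W}+\sum_{1\le|S|\le k}(\partial_S\Delta)^\top\nabla_S\Upsilon . \tag{8}
$$

*Main term.* Put $\varsigma^2=\tau_k^2+\lambda$ and $\Gamma^2=\prod_{j\le k}(\tau_j^2+\lambda)$. The $\tau_j$ are nonincreasing in $j$, so Lemma 3(a) gives

$$
e_j^{1/2}\le\Gamma\varsigma^{j-k}\quad(0\le j\le k),\qquad c\,\Gamma^2\le W\le C\,\Gamma^2 .
$$

For the lower bound on $W$, keep the term whose index is the number of $j\le k$ with $\tau_j^2\ge\lambda$. The same bounds with $k-1$ in place of $k$ show that $W-e_k$ lies between constant multiples of $\lambda\Gamma^2/\varsigma^2$. Therefore

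$$
c_1\,\lambda/\varsigma^2\le1-e_k/W\le C\,\lambda/\varsigma^2. \tag{9}
$$

*Remainder.* Put $r_i=\|y_i\|/\varsigma$. Lemma 3(b) gives $\|\partial_S\Delta_j\|\le C\Gamma\varsigma^{j-k}\prod_{i\in S}r_i$. Since $\lambda\ge R\|y_i\|^2$ at every $t$, we also have $\partial\lambda/\partial t_i=R\|y_i\|^2\le\sqrt R\,r_i\varsigma^2$. For $|S|\le k$, the product and quotient rules now give

$$
|\partial_SW|\le C\Gamma^2\prod_{i\in S}\sqrt R\,r_i,\qquad
\|\partial_S\Upsilon\|\le C\Gamma^{-1}\prod_{i\in S}\sqrt R\,r_i .
$$

Suppose that at most $k$ coordinates of $t$ differ from one. Then $\|x(t)-x(\mathbf 1)\|\le k\sqrt{\lambda(t)}$ and $\lambda(t)\le\lambda(\mathbf 1)\le(k+1)\lambda(t)$. Each $\tau_j$ is 1-Lipschitz, so $\Gamma$ and $\varsigma$ stay within constant factors of their values at $\mathbf 1$. Integrating $\partial_S\Upsilon$ over the coordinates in $S$ shows that $\nabla_S\Upsilon$ obeys the same bound as $\partial_S\Upsilon$ at $\mathbf 1$.

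At $t=\mathbf 1$ we have $\sum_ir_i^2\le\lambda/(R\varsigma^2)$ and $\lambda\le\varsigma^2$. Hence (8) yields

$$
\Big|\psi-\frac{e_k}{W}\Big|\le C\sum_{j=1}^k\Big(\sqrt R\sum_ir_i^2\Big)^j\le\frac{C_1}{\sqrt R}\,\frac{\lambda}{\varsigma^2}. \tag{10}
$$

*Conclusion.* Choose $R$ with $C_1/\sqrt R\le\min(c_1,q)$. By (9) and (10), $-q\le\psi\le1$ and $1-\psi\le C\lambda/\varsigma^2$. So $\varphi=q+(1-q)\psi$ takes values in $[0,1]$ and is exact.

Let $v=\mathbb E\|f(U)\|^2\|g(V)\|^2$ and $x=x(\mathbf 1)$. Then $\mathbb E\|x-\mathbb Ex\|^2\le v/n$ and $\mathbb E\lambda=R(\bar b^2/n^2+v/n)$. When $\|x-\mathbb Ex\|\le\tau/2$, we have $\varsigma\ge\tau/2$. Chebyshev's inequality gives

$$
\mathbb E(1-\varphi)\le\frac{4C\,\mathbb E\lambda}{\tau^2}+\frac{4v}{n\tau^2},
$$

as required. ∎

**Proof of Corollary 2.** Put $J=\lceil(n/\log n)^{1/(2s+d_1)}\rceil$ and $K=J^{d_1}$. Then $K\log n/n$ is of order $J^{-2s}$. Let $\Theta$ be the $K\times K$ coefficient matrix of $p_J$, and let $\widehat\Theta$ be its sample analogue from the first half of the data.

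We use the matrix Bernstein inequality (Tropp, 2012, Theorem 1.6). Let $X_i$ be independent centered $K\times K$ matrices with operator norm at most $\rho$, and let $\sum_i\mathbb EX_iX_i^\top$ and $\sum_i\mathbb EX_i^\top X_i$ have operator norm at most $\nu$. Then

$$
\Pr\Big(\Big\|\sum_iX_i\Big\|_{\rm op}\ge t\Big)\le2K\exp\Big(-\frac{t^2/2}{\nu+\rho t/3}\Big).
$$

For $p\le L$ we may take $\rho=CK$ and $\nu=CnK$. So $\|\widehat\Theta-\Theta\|_{\rm op}\le CJ^{-s}$ with probability tending to one, uniformly over $\mathcal S$.

Let $f$ and $g$ be the vectors of the $k$ leading left and right singular functions of $\widehat\Theta$. On the event above, Weyl's inequality shows that the matrix $\mathbb E[f(U)g(V)^\top]$, computed for a new observation, has $k$-th singular value at least $\sigma_k(p)-CJ^{-s}$. This is at least $J^{-s}$ if the constant in the corollary is large enough.

Apply Proposition 6 to the second half of the data, with $\bar b=CK$ and $\mathbb E\|f\|^2\|g\|^2\le Lk^2$. The test is exact conditionally on the first half. Its type II error is at most $o(1)+C(1/n+K^2/n^2)J^{2s}$, which tends to zero. ∎

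### A.2 Lemmas

**Lemma 1.** Consider $m+1$ distinct positive stochastic matrices on a finite state space, a state $a$, and an integer $l\ge2m$. Regard the weight $\Pi(\omega)$ of a path as a vector in $\mathbb R^{m+1}$, with one coordinate for each matrix. There is a state $c$ such that the weights of the $l$-step paths from $a$ to $c$ span $\mathbb R^{m+1}$.

*Proof.* Products and quotients of vectors are taken coordinatewise. Put

$$
\Psi(b,c)=\frac{\Pi(a,b)\,\Pi(b,c)}{\Pi(a,a)\,\Pi(a,c)},
$$

so that $\Psi(a,c)=\mathbf 1$. The $\Psi$-weight of an $l$-step path from $a$ to $c$ equals its $\Pi$-weight times the positive vector $\Pi(a,a)^{1-l}/\Pi(a,c)$. We may therefore work with the span $E_l(c)$ of the $\Psi$-weights.

The entries of $\Psi$ separate the $m+1$ matrices. Indeed, suppose that $\Pi$ and $\Pi'$ give the same $\Psi$, and put $h(c)=\Pi'(a,c)/\Pi(a,c)$. Then $\Pi'(b,c)=h(a)\Pi(b,c)h(c)/h(b)$. Summing over $c$ shows that $h$ is a positive eigenvector of $\Pi$. By the Perron–Frobenius theorem, $h$ is constant. Rows sum to one, so $h=1$ and $\Pi'=\Pi$.

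Let $r_l=\max_c\dim E_l(c)$. Prepending the step $a\to a$ shows that $E_l(c)\subset E_{l+1}(c)$. Moreover,

$$
E_{l+1}(c)=\sum_bE_l(b)\,\Psi(b,c),\qquad\text{so}\qquad\dim E_{l+1}(c)\ge r_l\quad\text{for every }c.
$$

The space $E_2(c)$ contains $\mathbf 1$ and every $\Psi(b,c)$. By separation, $r_2\ge2$.

Suppose that $r_{l+2}=r_l$. Then $E_{l+1}(c)=E_{l+2}(c)$ for every $c$, and by the recursion the spaces never grow again. Thus $E_{l+1}(a)$ is the span of the weights of all loops at $a$. This span is an algebra that contains $\mathbf 1$, every $\Psi(c,a)$, and every $\Psi(b,c)\Psi(c,a)$. It separates the coordinates, so it equals $\mathbb R^{m+1}$, and $r_l=m+1$.

We conclude that $r_{l+2}\ge\min(r_l+1,m+1)$ for all $l$. Hence $r_l=m+1$ for $l\ge2m$. ∎

**Lemma 2.** Let $\epsilon_1,\dots,\epsilon_M$ be real random variables, and let $\beta_1,\dots,\beta_M\in\mathbb R^{d_x}$ be distinct. For almost every $z$, the laws of $z^\top\beta_j+\epsilon_j$ are linearly independent.

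*Proof.* Let $\phi_j$ be the characteristic function of $\epsilon_j$. Choose $h>0$ so small that $\phi_j(lh)\ne0$ for all $j,l\le M$. It suffices to show that the real-analytic function

$$
z\mapsto\det\big[\phi_j(lh)\exp(\mathrm i\,lh\,z^\top\beta_j)\big]_{l,j\le M}
$$

is not identically zero. Take $z=tz_0$, where the numbers $z_0^\top\beta_j$ are distinct. The determinant is then a sum of complex exponentials in $t$. By the rearrangement inequality, the highest frequency comes from a single permutation, and its coefficient is nonzero. ∎

**Lemma 3.** For a matrix $x$, let $\Delta_j(x)$ be the vector of its $j\times j$ minors, with $\Delta_0=1$. Put $e_j=\|\Delta_j\|^2$ and $\tau_j^2=\sum_{l\ge j}\sigma_l^2$, so that $\tau_j$ is the distance from $x$ to the matrices of rank less than $j$.

(a) $\frac1{j!}\prod_{i\le j}\tau_i^2\le e_j\le\prod_{i\le j}\tau_i^2$.

(b) For $r\le j$, the derivative of $\Delta_j$ in the directions $y_1,\dots,y_r$ has norm at most $C_j\,e_{j-r}^{1/2}\prod_i\|y_i\|$, where $C_j$ depends only on $j$. For $r>j$ it is zero.

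*Proof.* Part (a) is familiar from volume sampling (Deshpande et al., 2006). The number $e_j$ is the $j$-th elementary symmetric function of the $\sigma_l^2$. In a term with indices $l_1<\dots<l_j$ we have $l_i\ge i$, which gives the upper bound. For the lower bound, iterate

$$
je_j=\sum_{|S|=j-1}\prod_{l\in S}\sigma_l^2\sum_{l\notin S}\sigma_l^2\ \ge\ e_{j-1}\tau_j^2 .
$$

For (b), the derivative of one minor is a sum of at most $j^{2r}$ signed terms. Each term is the product of one entry from each $y_i$ and a minor of size $j-r$. These entries and the smaller minor together determine the original minor. Apply the Cauchy–Schwarz inequality to each sum and add over the minors. ∎
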